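\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bzer}{\boldsymbol{0}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\Sol}{\operatorname{Sol}}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmpl}[thrm]{Example}

\title{Submonoid Membership in $n$-dimensional lamplighter groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
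\maketitle

\begin{abstract}
We give a short proof of Dong's theorem that Submonoid Membership is decidable in $\mY \rtimes \Z^n$, for every prime $p$ and every finitely presented $\F_p[X_1^{\pm}, \ldots, X_n^{\pm}]$-module $\mY$. This class contains the lamplighter groups $(\Z/p\Z) \wr \Z^n$. Earlier proofs pass through the Knapsack Problem and rest on the work of Adamczewski--Bell or Derksen--Masser on S-unit equations over fields. Ours uses neither. A crossed homomorphism turns the membership problem directly into S-unit equations over a module $M$. A Frobenius twist of $M$ embeds in a power of $M$, and this embedding gives an automaton for the solutions. The only outside tools are linear programming, Gr\"obner bases and the existence of primary decompositions.
\end{abstract}

\section{Introduction}

\paragraph*{Membership problems in lamplighter groups}
An instance of \emph{Submonoid Membership} in a group $G$ consists of elements $g_1, \ldots, g_k, g \in G$. The question is whether $g$ equals some word in $g_1, \ldots, g_k$, with no inverses allowed. In metabelian groups the analogous question for subgroups is decidable~\cite{Rom}, but for submonoids the answer depends on the group. The problem is undecidable in $\Z \wr \Z$ and decidable in $(\Z/p\Z) \wr \Z$~\cite{LSZ}. In $(\Z/p\Z) \wr \Z^2$ it is decidable by an argument of Shafrir (see~\cite{Pot}), although membership in rational subsets is not~\cite{LS}.

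For prime $p$, Dong~\cite{Dong} settled all dimensions. His theorem covers every semidirect product $\mY \rtimes \Z^n$ in which $\mY$ is a finitely presented $\F_p[X_1^{\pm}, \ldots, X_n^{\pm}]$-module. Together with~\cite{Sha}, it shows that decidability of Submonoid Membership can be lost in a finite extension.

\paragraph*{Earlier proofs}
The proof in~\cite{Dong} has two halves. The first reduces Submonoid Membership to membership in a product of conjugate subgroups. It then uses the effective structure theory of subgroups of metabelian groups to reach the Knapsack Problem in a different group, and from there it reaches \emph{S-unit equations}: linear equations over a module whose unknowns are monomials. The second half moves these equations from modules to fields. It computes a primary decomposition, extends scalars to $\overline{\F}_p$, applies Noether normalization and localizes. It then invokes a theorem of Adamczewski and Bell~\cite[Theorem~4.1]{AB}, which supplies the automaton that solves the equations.

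Dong and Shafrir have given two further treatments of the second half. Both reach a stronger conclusion: the solution sets are $p$-normal, even for modules with $p^e$-torsion. The first~\cite{DS25} extends the proof of the Derksen--Masser theorem~\cite{DM} from fields to modules. The second~\cite{DS26} is much shorter and takes that theorem as a black box. We know of no earlier simplification of the first half.

\paragraph*{Contributions of this paper}
We replace both halves by short direct arguments.

For the first half we use the map $\delta(y, \ba) = (y, X^{\ba} - 1)$. It expands a product of group elements into a sum. The terms coming from a subgroup fill out a submodule, and modulo this submodule the sum is already an S-unit equation (Proposition~\ref{prop:reduction}). Conjugate subgroups, their structure theory and the Knapsack Problem are not needed.

For the second half we show that every finitely generated $\F_p[T_1, \ldots, T_\ell]$-module $M$ has an additive injection $\psi \colon M \to M^k$ satisfying $\psi(f^q v) = f \psi(v)$, for some power $q$ of $p$ (Lemma~\ref{lem:embed}). Applying $\psi$ to an equation removes one base-$q$ digit from each exponent, and leaves an equivalent system over the \emph{same} module $M$. This is the transition function of an automaton. We assume no result on S-unit equations, and the algorithm never computes a prime ideal or a field extension.

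Several ingredients are borrowed. Step~1 of Section~\ref{sec:reduction} is Shafrir's argument~\cite[Theorem~4.3.3]{Pot}, which is also the first step in~\cite{Dong}. The map $\delta$ is in the tradition of the Magnus embedding and Fox calculus~\cite{Mag,Fox}. Automata whose states are systems of equations, split by Frobenius, were used over fields by Derksen~\cite{Der} and in~\cite{AB}, following the method of~\cite{CKMR}. Primary decomposition was brought to this subject in~\cite[Section~9]{Der}, and high $p$-th powers are used against nilpotents in~\cite{DS25,DS26}. The degree estimate~\eqref{eq:degree} is Anderson's contraction property~\cite{And}; see~\cite[Section~9.2]{BS}. Lemma~\ref{lem:embed} is elementary and may be familiar to commutative algebraists. What we believe to be new is its use here, and the direct reduction.

\section{Preliminaries}

\paragraph*{Laurent polynomial ring and modules}
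Throughout, $p$ is a prime, $0 \in \N$, and
\[
R \coloneqq \F_p[X_1^{\pm}, \ldots, X_n^{\pm}], \qquad P \coloneqq \F_p[T_1, \ldots, T_\ell].
\]
Monomials are written $X^{\ba}$ for $\ba \in \Z^n$ and $T^{\bz}$ for $\bz \in \N^\ell$. If $q$ is a power of $p$, then $f \mapsto f^q$ is a ring endomorphism of $P$, and $f^q = f(T_1^q, \ldots, T_\ell^q)$. A finitely presented module is given as a quotient of a free module of finite rank by a finitely generated submodule. The standard basis vectors of a free module are denoted $e_i$.

For an $R$-module $\mY$, the group $G = \mY \rtimes \Z^n$ is the set $\mY \times \Z^n$ with the law
\[
(y, \ba)(y', \ba') = (y + X^{\ba} y', \ba + \ba').
\]
The choice $\mY = R$ gives $(\Z/p\Z) \wr \Z^n$. Let $\pi \colon G \to \Z^n$ be the homomorphism $(y, \ba) \mapsto \ba$. Every $g \in \ker \pi$ satisfies $g^p = 1$.

We need the Lasker--Noether theorem, as an existence statement only.

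\begin{lem}[{\cite[Proposition~3.9 and Theorem~3.10]{Eis}}]\label{lem:primary}
Every finitely generated $P$-module $M$ embeds in a finite direct sum $\bigoplus_i M_i$ of finitely generated $P$-modules, where for each $i$ there is a prime ideal $\frp_i$ such that:
\begin{enumerate}[(a)]
\item some power of $\frp_i$ annihilates $M_i$;
\item every $f \in P \setminus \frp_i$ acts injectively on $M_i$;
\item $P/\frp_i$ is isomorphic to a submodule of $M$.
\end{enumerate}
\end{lem}

Here the $M_i$ are the quotients of $M$ by the components of an irredundant primary decomposition of $0$, and the $\frp_i$ are the associated primes of $M$.

\paragraph*{Effective computation in modules}
All our module computations are instances of the following textbook use of Gr\"obner bases.

\begin{lem}\label{lem:GB}
Let $E$ be a finitely presented module over a polynomial or Laurent polynomial ring $A$ over $\F_p$.
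\begin{enumerate}[(i)]
\item One can decide whether a given element of $E$ is zero.
\item Given $u = (u_1, \ldots, u_\ell) \in A^\ell$ and $v_1, \ldots, v_d \in E$, one can compute finitely many generators of the $P$-module of relations $\{(f_1, \ldots, f_d) \in P^d \mid \sum_i f_i(u) v_i = 0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
By adding variables and relations for the inverses, we may assume that $A$ is a polynomial ring. Write $E = A^s/L$. Part~(i) is the membership test for $L$. For~(ii), lift the $v_i$ to $A^s$. Consider the submodule of $A[T]^s \oplus A[T]^d$ generated by $L \oplus 0$ and all the vectors $((T_j - u_j) e_i, 0)$ and $(v_i, e_i)$. Its intersection with $0 \oplus P^d$ is the module of relations. A Gr\"obner basis for an elimination order gives generators of this intersection~\cite[Chapter~15]{Eis}.
\end{proof}

\paragraph*{$p$-automatic sets}
Let $q \geq 2$. The \emph{value} of a word $\br_0 \br_1 \cdots \br_s$ over the alphabet $\{0, \ldots, q-1\}^d$ is $\sum_i q^i \br_i \in \N^d$. A subset of $\N^d$ is \emph{$q$-automatic} if the words with value in that subset form a regular language. It is \emph{effectively} so if an automaton for this language can be computed, and in that case emptiness is decidable. An effectively $p^e$-automatic set is effectively $p$-automatic: read the digits in blocks of $e$, and complete the last block with zeros. For subsets of $\Z^d$ one also records the sign of each coordinate.

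\section{Main results and consequences}

We prove the main theorem of~\cite{Dong}, with the group as part of the input.

\begin{thrm}[{\cite[Theorem~3.1]{Dong}}]\label{thm:main}
Given a prime $p$, an integer $n \geq 0$, a finitely presented $\F_p[X_1^{\pm}, \ldots, X_n^{\pm}]$-module $\mY$ and elements $g_1, \ldots, g_k, g \in \mY \rtimes \Z^n$, one can decide whether $g$ lies in the submonoid generated by $g_1, \ldots, g_k$.
\end{thrm}

Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to the following statement, which is proved in Section~\ref{sec:Sunit}.

\begin{thrm}\label{thm:Sunit}
Given a finitely presented $P$-module $M$ and $c_1, \ldots, c_m \in M$, the set of $(\bz_1, \ldots, \bz_m) \in (\N^\ell)^m$ satisfying
\[
T^{\bz_1} c_1 + \cdots + T^{\bz_m} c_m = 0
\]
is effectively $p$-automatic. In particular, one can decide whether it is empty.
\end{thrm}

The Laurent form of this statement also follows, although we will not use it.

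\begin{cor}[{\cite[Theorem~3.3]{Dong}}]
Given a finitely presented $R$-module and elements $c_0, \ldots, c_m$ of it, the solutions in $(\Z^n)^m$ of $X^{\bz_1} c_1 + \cdots + X^{\bz_m} c_m = c_0$ form an effectively $p$-automatic set.
\end{cor}
\begin{proof}
Take $\ell = 2n$ and let $T_j, T_{n+j}$ act as $X_j, X_j^{-1}$. Lemma~\ref{lem:GB} gives a presentation of the $P$-module generated by the $c_i$. Apply Theorem~\ref{thm:Sunit} to $-c_0, c_1, \ldots, c_m$. Require the first exponent vector to be zero, and map each of the others by $(\bz^+, \bz^-) \mapsto \bz^+ - \bz^-$. Intersections and linear images preserve effective $p$-automaticity~\cite{WB}.
\end{proof}

\section{From Submonoid Membership to S-unit equations}\label{sec:reduction}

Fix $g_1, \ldots, g_k, g \in G = \mY \rtimes \Z^n$. We may assume that the neutral element is one of the $g_i$.

\paragraph*{Step 1: bounding the irreversible generators}
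Call $g_j$ \emph{reversible} if it occurs in some word $w$ over $g_1, \ldots, g_k$ with $\pi(w) = \bzer$. Equivalently, $\sum_i x_i \pi(g_i) = \bzer$ has a solution $x \in \Q_{\geq 0}^k$ with $x_j > 0$. This can be decided by linear programming. Let $h_1, \ldots, h_\ell$ be the reversible generators, let $H$ be the monoid they generate, and put $\Lambda \coloneqq \pi(H)$.

\begin{lem}[Shafrir]\label{lem:cone}
\leavevmode
\begin{enumerate}[(i)]
\item $H$ is a group, and hence so is $\Lambda$.
\item If $t$ is a non-empty product of irreversible generators, then $\pi(t) \notin \Lambda$.
\item One can compute $B$ such that every word over $g_1, \ldots, g_k$ that equals $g$ has at most $B$ irreversible letters.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For each $j$ there is a word $h_j w$ with $\pi(h_j w) = \bzer$. All its letters are reversible, and $(h_j w)^p = 1$. So $h_j^{-1} = w (h_j w)^{p-1} \in H$.

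(ii) Otherwise, by~(i), we would have $\pi(t h) = \bzer$ for some $h \in H$. This would make the letters of $t$ reversible.

(iii) Consider the linear program that maximizes $\sum_{g_j \text{ irreversible}} x_j$ subject to $x \geq 0$ and $\sum_i x_i \pi(g_i) = \pi(g)$. If it is infeasible, no word equals $g$, and we take $B = 0$. If it were unbounded, there would be a rational $x \geq 0$ with $\sum_i x_i \pi(g_i) = \bzer$ and $x_j > 0$ for some irreversible $g_j$, which is impossible. So in the feasible case we take $B$ to be the optimum.
\end{proof}

It therefore suffices to decide, for each of the finitely many sequences $t_1, \ldots, t_b$ of irreversible generators with $0 \leq b \leq B$, whether
\begin{equation}\label{eq:product}
g \in H t_1 H \cdots t_b H.
\end{equation}
Fix such a sequence, and put $\bs_i \coloneqq \pi(t_1 \cdots t_i)$, with $\bs_0 = \bzer$. By Lemma~\ref{lem:cone}(ii), the cosets $\bs_0 + \Lambda, \ldots, \bs_b + \Lambda$ are pairwise distinct. We may assume that $\pi(g) \in \bs_b + \Lambda$, since this condition is decidable and is necessary for~\eqref{eq:product}.

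\paragraph*{Step 2: from products to sums}
Let $E$ be the $R$-module $\mY \oplus R$, and define an injective map
\[
\delta \colon G \to E, \qquad \delta(y, \ba) \coloneqq (y, X^{\ba} - 1).
\]
The group law gives
\begin{equation}\label{eq:cocycle}
\delta(uv) = \delta(u) + X^{\pi(u)} \delta(v) \qquad \text{for all } u, v \in G.
\end{equation}
Let $D \subseteq E$ be the $\F_p$-span of $\delta(H)$.

\begin{lem}\label{lem:D}
\leavevmode
\begin{enumerate}[(i)]
\item $X^{\lambda} D = D$ for all $\lambda \in \Lambda$, and $D$ is spanned by the elements $X^{\lambda} \delta(h_j)$ with $\lambda \in \Lambda$ and $1 \leq j \leq \ell$.
\item If $(y, 0) \in D$, then $(y, \bzer) \in H$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For $u, v \in H$ we have $X^{\pi(u)} \delta(v) = \delta(uv) - \delta(u) \in D$. So $X^{\lambda} D \subseteq D$ for all $\lambda$ in the group $\Lambda$, and equality follows. In particular $D$ contains every $X^{\lambda} \delta(h_j)$. Conversely, \eqref{eq:cocycle} expands the image under $\delta$ of any word in the $h_j$ as a sum of such elements.

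(ii) The set $K \coloneqq \{y \in \mY \mid (y, \bzer) \in H\}$ is an additive subgroup of $\mY$, hence an $\F_p$-subspace. If $(y, \lambda)$ and $(y', \lambda)$ lie in $H$, so does $(y, \lambda)(y', \lambda)^{-1} = (y - y', \bzer)$. Hence there is a well-defined $\F_p$-linear map $\sigma$, from the span of $\{X^{\lambda} \mid \lambda \in \Lambda\}$ to $\mY/K$, with
\[
\sigma(X^{\lambda}) = y + K \qquad \text{whenever } (y, \lambda) \in H.
\]
Since $\sigma(1) = 0$, the identity $\sigma(f) = y + K$ holds for all $(y, f) \in \delta(H)$. By linearity it holds for all $(y, f) \in D$. When $f = 0$ it says that $y \in K$.
\end{proof}

\begin{exmpl}
In $(\Z/2\Z) \wr \Z$, let $H$ be the cyclic group generated by $(1, 1)$, so that $D = R \cdot (1, X - 1)$. The first coordinates of the elements of $D$ fill all of $\mY$. However, the only element of $D$ with second coordinate $0$ is $(0,0)$, in agreement with $H \cap \ker \pi = \{1\}$. The second coordinate is what allows $D$ to detect closed walks.
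\end{exmpl}

Put $W \coloneqq X^{\bs_0} D + \cdots + X^{\bs_b} D$.

\begin{prop}\label{prop:reduction}
Condition~\eqref{eq:product} holds if and only if there are $\lambda_1, \ldots, \lambda_b \in \Lambda$ with
\begin{equation}\label{eq:congruence}
\delta(g) \equiv \sum_{i=1}^b X^{\lambda_i + \bs_{i-1}} \delta(t_i) \pmod{W}.
\end{equation}
\end{prop}
\begin{proof}
Let $w = u_0 t_1 u_1 \cdots t_b u_b$ with $u_i \in H$. Put $\lambda_i \coloneqq \pi(u_0 u_1 \cdots u_{i-1})$, with $\lambda_0 = \bzer$. By~\eqref{eq:cocycle},
\begin{equation}\label{eq:expand}
\delta(w) = \sum_{i=0}^b X^{\lambda_i + \bs_i} \delta(u_i) + \sum_{i=1}^b X^{\lambda_i + \bs_{i-1}} \delta(t_i).
\end{equation}
The first sum lies in $W$. This proves the ``only if'' part.

Conversely, let $\lambda_1, \ldots, \lambda_b$ satisfy~\eqref{eq:congruence}. Put $\lambda_0 \coloneqq \bzer$ and $\lambda_{b+1} \coloneqq \pi(g) - \bs_b \in \Lambda$. Choose any $u_i \in H$ with $\pi(u_i) = \lambda_{i+1} - \lambda_i$ for $0 \leq i \leq b$, and form $w$ as above. By~\eqref{eq:congruence} and~\eqref{eq:expand} we have $\delta(g) - \delta(w) \in W$. So Lemma~\ref{lem:D}(i) lets us write
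\[
\delta(g) - \delta(w) = \sum_{i=0}^b X^{\lambda_i + \bs_i} (y_i, f_i), \qquad (y_i, f_i) \in D.
\]
The left side has second coordinate $0$, because $\pi(w) = \pi(g)$. On the right, all exponents occurring in $X^{\lambda_i + \bs_i} f_i$ belong to $\bs_i + \Lambda$, and these cosets are disjoint. Hence every $f_i$ is $0$, and Lemma~\ref{lem:D}(ii) gives $(y_i, \bzer) \in H$.

Now replace each $u_i$ by $(y_i, \bzer) u_i \in H$. This leaves the $\lambda_i$ unchanged and adds $(y_i, 0)$ to $\delta(u_i)$. By~\eqref{eq:expand}, the new product $w' \in H t_1 H \cdots t_b H$ satisfies $\delta(w') = \delta(g)$. Therefore $w' = g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (assuming Theorem~\ref{thm:Sunit})]
By Step~1 and Proposition~\ref{prop:reduction}, it remains to decide whether~\eqref{eq:congruence} has a solution. Make $E$ a $P$-module by letting $T_j$ act as $X^{\pi(h_j)}$. The vectors $\pi(h_j)$ generate $\Lambda$ as a monoid, so the monomials of $P$ act as exactly the $X^{\lambda}$ with $\lambda \in \Lambda$. By Lemma~\ref{lem:D}(i), $W$ is the $P$-submodule generated by the finitely many elements $X^{\bs_i} \delta(h_j)$.

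Put $c_0 \coloneqq -\delta(g)$, and $c_i \coloneqq X^{\bs_{i-1}} \delta(t_i)$ for $1 \leq i \leq b$. Since $X^{\lambda} W = W$ for all $\lambda \in \Lambda$, the congruence~\eqref{eq:congruence} is solvable if and only if
\[
T^{\bz_0} c_0 + \cdots + T^{\bz_b} c_b \in W
\]
is solvable with $\bz_i \in \N^\ell$. Use Lemma~\ref{lem:GB}(ii) to compute the relations among the $c_i$ and the generators of $W$, and keep the first $b+1$ coordinates. This gives generators of
\[
N \coloneqq \Big\{(f_0, \ldots, f_b) \in P^{b+1} \;\Big|\; \sum_i f_i c_i \in W\Big\}.
\]
Our condition becomes the equation $\sum_i T^{\bz_i} e_i = 0$ in $P^{b+1}/N$, and Theorem~\ref{thm:Sunit} decides whether it has a solution.
\end{proof}

\section{S-unit equations over modules}\label{sec:Sunit}

We now prove Theorem~\ref{thm:Sunit}. Let $q = p^e$ with $e \geq 1$. An additive map $\phi$ between $P$-modules is called \emph{$q^{-1}$-linear} if $\phi(f^q v) = f \phi(v)$ for all $f \in P$ and all $v$. Given a submodule $N \subseteq P^d$, we look for $q^{-1}$-linear maps $\phi_1, \ldots, \phi_k \colon P^d \to P^d$ such that, for all $v \in P^d$,
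\begin{equation}\label{eq:test}
v \in N \quad \iff \quad \phi_1(v), \ldots, \phi_k(v) \in N.
\end{equation}

\begin{exmpl}
Let $d = 1$, $q = p$, and $N = hP$ with $h \neq 0$. A device familiar from proofs of Christol's theorem applies. Define $\phi_{\br}(v)$ by the unique expansion
\[
h^{p-1} v = \sum_{\br \in \{0, \ldots, p-1\}^\ell} T^{\br} \, \phi_{\br}(v)^p.
\]
Then $h \mid v$ is equivalent to $h^p \mid h^{p-1} v$, which in turn means that $h \mid \phi_{\br}(v)$ for all $\br$. So the maps $\phi_{\br}$ satisfy~\eqref{eq:test}, even when $h$ is reducible or has repeated factors.
\end{exmpl}

The next two lemmas provide such maps for every $N$.

\begin{lem}\label{lem:embed}
For every finitely generated $P$-module $M$, there are $q = p^e$ with $e \geq 1$, an integer $k$, and an injective $q^{-1}$-linear map $\psi \colon M \to M^k$.
\end{lem}
\begin{proof}
Take $M_i$ and $\frp_i$ as in Lemma~\ref{lem:primary}. By~(a), we can choose $q$ so that $\frp_i^q M_i = 0$ for all $i$. For a $P$-module $L$, let $L^{(q)}$ be the additive group of $L$ with the twisted action $f * v \coloneqq f^q v$. We need a $P$-linear embedding of $M^{(q)}$ in a power of $M$.

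The module $M_i^{(q)}$ is finitely generated, namely by the products of generators of $M_i$ with the monomials $T^{\br}$, $\br \in \{0, \ldots, q-1\}^\ell$. It is annihilated by $\frp_i$, by the choice of $q$. By~(b), it is torsion-free over the domain $P/\frp_i$. A finitely generated torsion-free module over a domain embeds in a free module of finite rank: take coordinates over the fraction field and clear denominators. Using~(c) for the last arrow, we obtain
\[
M^{(q)} \hookrightarrow \bigoplus_i M_i^{(q)} \hookrightarrow \bigoplus_i (P/\frp_i)^{k_i} \hookrightarrow \bigoplus_i M^{k_i}. \qedhere
\]
\end{proof}

To describe $q^{-1}$-linear maps by finite data, let
\[
\mB \coloneqq \{T^{\br} e_i \mid \br \in \{0, \ldots, q-1\}^\ell,\ 1 \leq i \leq d\} \subseteq P^d.
\]
Dividing exponents by $q$ shows that each $v \in P^d$ can be written uniquely as $v = \sum_{x \in \mB} f_x^q \, x$ with $f_x \in P$. So any assignment of values on $\mB$ extends to a unique $q^{-1}$-linear map, given by
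\begin{equation}\label{eq:values}
\phi(v) = \sum_{x \in \mB} f_x \, \phi(x).
\end{equation}

\begin{lem}\label{lem:search}
Given generators of a submodule $N \subseteq P^d$, one can compute $q$ and $q^{-1}$-linear maps $\phi_1, \ldots, \phi_k \colon P^d \to P^d$ that satisfy~\eqref{eq:test}.
\end{lem}
\begin{proof}
Let $M = P^d/N$, and let $\psi = (\psi_1, \ldots, \psi_k)$ be as in Lemma~\ref{lem:embed}. For $x \in \mB$, choose $\phi_j(x)$ to be a representative of $\psi_j(x + N)$. Then $\phi_j(v) + N = \psi_j(v + N)$ for all $v$. So~\eqref{eq:test} follows from the injectivity of $\psi$, and suitable maps exist.

To find them, enumerate all choices of $q$, $k$ and the values $\phi_j(x)$, until one satisfies~\eqref{eq:test}. This condition can be checked. Indeed, by~\eqref{eq:values} it says that the following two sets of tuples $(f_x) \in P^{\mB}$ coincide:
\[
\Big\{ \sum_{x} f_x(T_1^q, \ldots, T_\ell^q) \, x = 0 \text{ in } M \Big\},
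\qquad
\Big\{ \sum_{x} f_x \cdot \big(\phi_1(x), \ldots, \phi_k(x)\big) = 0 \text{ in } M^k \Big\}.
\]
Both are modules of relations. Lemma~\ref{lem:GB}(ii) computes their generators, and Lemma~\ref{lem:GB}(i) tests the two inclusions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sunit}]
Write $M = P^d/N$ and lift the $c_i$ to $P^d$. Compute $q$ and $\phi_1, \ldots, \phi_k$ by Lemma~\ref{lem:search}.

For $v \in P^d$, let $\deg v$ be the largest exponent of a single variable in an entry of $v$, with $\deg 0 = 0$. Choose $C \in \N$ with $\deg \phi_j(x) \leq C$ for all $j$ and all $x \in \mB$. In~\eqref{eq:values} we have $\deg f_x \leq (\deg v)/q$, so
\begin{equation}\label{eq:degree}
\deg \phi_j(v) \leq (\deg v)/q + C.
\end{equation}
Choose $\Delta \geq 2C + 2$ with $\Delta \geq \deg c_i$ for all $i$. Let $V$ be the \emph{finite} set of vectors in $P^d$ of degree at most $\Delta$. For $v \in V$ and $\br \in \{0, \ldots, q-1\}^\ell$, the bound~\eqref{eq:degree} gives
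\[
\deg \phi_j(T^{\br} v) \leq (\Delta + q - 1)/q + C \leq \Delta/2 + 1 + C \leq \Delta.
\]
Thus $\phi_j(T^{\br} v) \in V$.

We regard a subset $S \subseteq V^m$ as a system of equations, with solution set
\[
\Sol(S) \coloneqq \Big\{ (\bz_1, \ldots, \bz_m) \in (\N^\ell)^m \;\Big|\; \sum_i T^{\bz_i} v_i \in N \text{ for all } (v_1, \ldots, v_m) \in S \Big\}.
\]
For a digit $\br = (\br_1, \ldots, \br_m) \in (\{0, \ldots, q-1\}^{\ell})^m$, define
\[
S \cdot \br \coloneqq \big\{ \big(\phi_j(T^{\br_1} v_1), \ldots, \phi_j(T^{\br_m} v_m)\big) \;\big|\; (v_1, \ldots, v_m) \in S,\ 1 \leq j \leq k \big\} \subseteq V^m.
\]
By $q^{-1}$-linearity, $\phi_j\big(\sum_i T^{q \bz_i + \br_i} v_i\big) = \sum_i T^{\bz_i} \phi_j(T^{\br_i} v_i)$. So~\eqref{eq:test} shows that, for all $\bz \in (\N^\ell)^m$,
\begin{equation}\label{eq:digit}
q \bz + \br \in \Sol(S) \quad \iff \quad \bz \in \Sol(S \cdot \br).
\end{equation}

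Consider the automaton whose states are the subsets of $V^m$, with initial state $\{(c_1, \ldots, c_m)\}$ and transitions $S \mapsto S \cdot \br$. Declare $S$ accepting if $\bzer \in \Sol(S)$, which is decidable by Lemma~\ref{lem:GB}(i). By~\eqref{eq:digit} and induction on the length, a word leads from $S$ to an accepting state if and only if its value lies in $\Sol(S)$. The solution set of $\sum_i T^{\bz_i} c_i = 0$ in $M$ is therefore effectively $q$-automatic, and hence effectively $p$-automatic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
B.~Adamczewski and J.~P. Bell.
On vanishing coefficients of algebraic power series over fields of positive characteristic.
\emph{Invent. Math.}, 187:343--393, 2012.

\bibitem{And}
G.~W. Anderson.
An elementary approach to $L$-functions mod $p$.
\emph{J. Number Theory}, 80:291--303, 2000.

\bibitem{BS}
M.~Blickle and K.~Schwede.
$p^{-1}$-linear maps in algebra and geometry.
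In \emph{Commutative Algebra}, Springer, 2013. arXiv:1205.4577.

\bibitem{CKMR}
G.~Christol, T.~Kamae, M.~Mend\`es France, and G.~Rauzy.
Suites alg\'ebriques, automates et substitutions.
\emph{Bull. Soc. Math. France}, 108:401--419, 1980.

\bibitem{Der}
H.~Derksen.
A Skolem--Mahler--Lech theorem in positive characteristic and finite automata.
\emph{Invent. Math.}, 168:175--224, 2007.

\bibitem{DM}
H.~Derksen and D.~Masser.
Linear equations over multiplicative groups, recurrences, and mixing~I.
\emph{Proc. London Math. Soc.}, 104:1045--1083, 2012.

\bibitem{Dong}
R.~Dong.
Submonoid Membership in $n$-dimensional lamplighter groups and S-unit equations.
In \emph{ICALP 2025}, LIPIcs 334, article 154. arXiv:2409.07077.

\bibitem{DS25}
R.~Dong and D.~Shafrir.
S-unit equations in modules and linear-exponential Diophantine equations.
arXiv:2505.19141, 2025.

\bibitem{DS26}
R.~Dong and D.~Shafrir.
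Skolem-Mahler-Lech in rings of positive characteristic: a shorter proof and a multi-dimensional generalization.
arXiv:2609.03127, 2026.

\bibitem{Eis}
D.~Eisenbud.
\emph{Commutative Algebra with a View Toward Algebraic Geometry}.
Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{Fox}
R.~H. Fox.
Free differential calculus~I.
\emph{Ann. of Math.}, 57:547--560, 1953.

\bibitem{LS}
M.~Lohrey and B.~Steinberg.
Tilings and submonoids of metabelian groups.
\emph{Theory Comput. Syst.}, 48:411--427, 2011.

\bibitem{LSZ}
M.~Lohrey, B.~Steinberg, and G.~Zetzsche.
Rational subsets and submonoids of wreath products.
\emph{Inform. and Comput.}, 243:191--204, 2015.

\bibitem{Mag}
W.~Magnus.
On a theorem of Marshall Hall.
\emph{Ann. of Math.}, 40:764--768, 1939.

\bibitem{Pot}
Potthast.
Bachelor's thesis, 2020, containing unpublished results of D.~Shafrir. Cited here as reported in~\cite{Dong}.

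\bibitem{Rom}
N.~S. Romanovskii.
Some algorithmic problems for solvable groups.
\emph{Algebra and Logic}, 13:13--16, 1974.

\bibitem{Sha}
D.~Shafrir.
Is decidability of the Submonoid Membership Problem closed under finite extensions?
Preprint, 2024.

\bibitem{WB}
P.~Wolper and B.~Boigelot.
On the construction of automata from linear arithmetic constraints.
In \emph{TACAS 2000}, LNCS 1785, pages 1--19.

\end{thebibliography}

\end{document}
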